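\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\X}{\mathbf X}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\w}{\widetilde}
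\newcommand{\sing}{{\rm sing}}
\newcommand{\co}{{\rm co}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Twisted Gaudin algebras on unitarizable modules]
{Cyclicity and simple spectrum of twisted Gaudin algebras on all unitarizable
highest weight modules over general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gaudin algebra of $\mathfrak{gl}(p+m|q+n)$, with an arbitrary
diagonal twist, on a tensor product of arbitrary unitarizable highest weight
modules. The highest weights need not be integral. We prove that for all
distinct evaluation points, each weight space of vectors singular for the
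centralizer of the twist is a cyclic module, on which the Gaudin algebra acts as
a Frobenius algebra. Whenever the points and the twist are real, the spectrum on
the whole singular space is simple. In particular, the simple spectrum conjecture
of Cheong and Lam holds.

The main step is a cyclicity theorem for tensor products of irreducible
$\mathfrak{gl}(N)$-modules with complex regular dominant highest weights.
\end{abstract}

\maketitle

\section{Introduction}

The quadratic Hamiltonians of Gaudin \cite{G} belong to a large commutative
algebra, called the Gaudin or Bethe algebra \cite{FFR}. For tensor products of
finite-dimensional irreducible modules over a simple Lie algebra, its action is
well understood. The singular space is a cyclic module \cite{MTV4,Ry}, and so is
the whole tensor product once a regular twist is introduced \cite{FFRy,MTV3}.

For $\g=\gl(p+m|q+n)$, Cao, Cheong and Lam \cite[Theorem 1.1]{CCL1} proved that
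the quadratic Hamiltonians are diagonalizable, for generic evaluation points, on
the singular weight spaces of tensor products of unitarizable highest weight
modules. Cheong and Lam then treated the full Gaudin algebra on polynomial
modules \cite{ChL1}. The strongest result known to us is
\cite[Theorem 1.1]{CCL2}. It states that each singular weight space of a tensor
product of unitarizable modules is cyclic over the untwisted Gaudin algebra,
which acts as a Frobenius algebra and has simple spectrum at generic points. For
a regular twist, Cheong and Lam \cite{ChL2} obtained generic simplicity of the
spectrum for the modules attached to generalized partitions of depth one, and
conjectured it for unitarizable modules in general \cite[Conjecture 5.4]{ChL2}.

The unitarizable modules of \cite{CCL1,CCL2} are those attached to generalized
partitions, and the proofs reduce them to finite-dimensional modules. Up to
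characters of $\g$, however, these form only a discrete part of the unitarizable
highest weight modules. The others come in continuous families
\cite{EHW,GV,GPRZ,Sch}, for which that reduction is not available. Since
cyclicity is an open condition, a density argument only reaches the generic
members of such a family.

Our goal is to remove the restrictions on the weights and on the twist. Let
$\chi$ be a diagonal matrix, $\g^\chi$ its centralizer in $\g$, and
$\cB^\chi\subset U(\g[t])$ the Gaudin algebra with twist $\chi$ (see
Section~\ref{sec:Gaudin}). Let $\X_\ell$ be the set of $z\in\C^\ell$ with pairwise
distinct entries. Evaluation at $z\in\X_\ell$ makes $\cB^\chi$ act on any
$\ell$-fold tensor product $L$ of $\g$-modules, and on the space $L^\sing$ of
$\g^\chi$-singular vectors in $L$. This is the usual singular space if $\chi=0$,
and it is all of $L$ if $\chi$ has distinct entries.

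\begin{thm}[Theorem \ref{thm:super}]\label{main-1}
Let $L=L_1\otimes\cdots\otimes L_\ell$, where the $L_i$ are arbitrary unitarizable
highest weight $\g$-modules. Let $\chi$ be arbitrary, and let $W$ be a finite sum
of weight spaces of $L^\sing$.
\begin{enumerate}[\normalfont(i)]
\item For every $z\in\X_\ell$, the $\cB^\chi$-module $W$ is cyclic, and the image of
$\cB^\chi$ in $\End(W)$ is a Frobenius algebra. Every joint eigenspace of
$\cB^\chi$ in $L^\sing$ is one-dimensional.
\item If $z$ and $\chi$ are real, then $\cB^\chi$ is diagonalizable with simple
spectrum on $L^\sing$.
\item Among the pairs $(z,\chi)$ with a given centralizer $\g^\chi$, those for
which $\cB^\chi$ is diagonalizable with simple spectrum on $W$ form a Zariski open
set containing all real pairs.
\end{enumerate}
\end{thm}

For $\chi=0$ and weights attached to generalized partitions, this recovers
\cite[Theorem 1.1]{CCL2}. For $\chi$ with distinct entries, it proves the simple
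spectrum conjecture of \cite{ChL2}. It also shows that the quadratic Hamiltonians
of \cite{CCL1}, which come from $\cB^0$, are diagonalizable at every real $z$ and
for all unitarizable highest weights.

As in \cite{CCL1,ChL1,CCL2}, we use super duality to identify the eigenbases with
those of a Gaudin model for a Lie algebra $\gl(N)$. The $\gl(N)$-modules that
arise are now infinite-dimensional in general, so a new theorem is needed on that
side. Call $\la\in\C^N$ \emph{regular dominant} if
$\la_a-\la_b+b-a\notin-\Z_+$ for all $a<b$. Let $\fn_-^\chi$ be the strictly lower
triangular part of $\gl(N)^\chi$, and set
\begin{equation}\label{eq:e}
e_a(\mu)=\mu_a+\#\{b>a\mid \chi_b=\chi_a\}.
\end{equation}

\begin{thm}[Theorem \ref{thm:even}]\label{main-2}
Let $L$ be a tensor product of $\ell$ irreducible $\gl(N)$-modules with regular
dominant highest weights. Suppose that $e_b(\mu)-e_a(\mu)\notin\N$ whenever $a<b$
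and $\chi_a=\chi_b$. Then $(L/\fn_-^\chi L)_\mu$ is a cyclic module over the Gaudin
algebra of $\gl(N)$ with twist $\chi$, for every $z\in\X_\ell$.
\end{thm}

Theorem \ref{thm:even} allows a weaker hypothesis on $\mu$, which the unitarizable
case requires. To prove it, we place Verma modules at many auxiliary points and
vary their highest weights. A residue computation shows that the spectrum of the
resulting family of Gaudin algebras is smooth at the point of interest. The
Auslander--Buchsbaum formula then shows that the module is locally free, and its
rank can be read off at a generic point. This scheme is modeled on Diamond's
proof of multiplicity one by the Taylor--Wiles method \cite{Di}. The description
of eigenvalues by factorized differential operators, and the use of the
contravariant form at real points, are due to Mukhin, Tarasov and Varchenko
\cite{MTV1,MTV3,MTV4}. The finite-dimensional theorem of \cite{FFRy} is an input
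to our proof.

Section \ref{sec:pre} contains the definitions and the known results on Gaudin
algebras that we use. Section \ref{sec:ode} proves several lemmas on ordinary
differential operators. Theorem \ref{main-2} is proved in Section \ref{sec:even}
and Theorem \ref{main-1} in Section \ref{sec:super}.

\vskip 0.3cm
\noindent{\bf Notations.} We write $\N$ for the positive integers and $\Z_+$ for
the nonnegative integers. We put $\pa=d/du$ and $\ln'f=f'/f$, and $\C[\ve]$ denotes
the ring of dual numbers. Products of operators are written with the index
increasing from left to right. The integers $p,q,m,n\in\Z_+$ are not all zero.

\section{Preliminaries}\label{sec:pre}

In this section we set up general linear Lie superalgebras, their unitarizable
modules and their twisted Gaudin algebras.

\subsection{General linear (super)algebras}
Let $K$ be a finite totally ordered set whose elements $a$ have parities
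$|a|\in\Z_2$. Let $V_K$ be the superspace with basis $K$, and let $\g_K=\gl(V_K)$,
with matrix units $E_{ab}$. Weights are written as $\la=(\la_a)$ with
$\la_a=\la(E_{aa})$. The irreducible module of highest weight $\la$ for the upper
triangular Borel subalgebra is denoted by $L(\la)$.

The rules $\varpi(E_{ab})=E_{ba}$ and $\varpi(xy)=\varpi(y)\varpi(x)$ define an
anti-involution of $U(\g_K)$, and likewise of $U(\g_K[t])$. The module $L(\la)$ has
a nondegenerate symmetric \emph{contravariant form}, unique up to a scalar, with
$(xv,v')=(v,\varpi(x)v')$. On a tensor product we use the product of these forms,
which is again contravariant. If the highest weights are real, the modules and
the forms are defined over $\R$. We then call the form \emph{definite} on a
subspace defined over $\R$ if it is positive or negative definite on the real
points.

For $\chi\in\C^K$, regarded as a diagonal matrix, and $c\in\C$, let
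$K^c=\{a\in K\mid\chi_a=c\}$. We use the same notation for subsets of $K$. Then
$\g_K^\chi=\bigoplus_c\g_{K^c}$. Let $\fn^\chi_\pm$ be its strictly upper and lower
triangular parts. For a module $V$, set
\[
V^\sing=\{v\in V\mid \fn_+^\chi v=0\},\qquad V^\co=V/\fn_-^\chi V .
\]
In a tensor product $L$ of modules $L(\la)$, the space $L_\mu^\sing$ is the
orthogonal complement of $(\fn_-^\chi L)_\mu$ in $L_\mu$. Hence the projection
$L_\mu^\sing\to L_\mu^\co$ is bijective if the form is nondegenerate on
$L_\mu^\sing$.

\subsection{Unitarizable modules}
Let $I=I_-\sqcup I_0\sqcup I_+$, with $I_-<I_0<I_+$. Here $I_-$ and $I_+$ consist of
$p$ and $m$ even elements, and $I_0$ consists of $q+n$ odd elements. We put
$\g=\g_I\cong\gl(p+m|q+n)$. Let $\tau_a=1$ for $a\in I_-$ and $\tau_a=0$ otherwise.
As in \cite{CCL1,CCL2}, a module is \emph{unitarizable} if it has a positive
definite Hermitian form for which the adjoint of $E_{ab}$ is
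$(-1)^{\tau_a+\tau_b}E_{ba}$.

A unitarizable highest weight module is irreducible. Its highest weight $\la$ is
real, and is weakly decreasing with integer differences on each of $I_-$, $I_0$
and $I_+$. On real vectors of weight $\nu$, the suitably normalized Hermitian and
contravariant forms differ by the sign $(-1)^{\sum_{a\in I_-}(\la_a-\nu_a)}$. Thus
\emph{the contravariant form is definite on every weight space of a tensor product
of unitarizable highest weight modules}.

\begin{rem}
In \cite{CCL1,CCL2}, $n$ of the odd indices are placed after $I_+$. The two Borel
subalgebras are related by odd reflections, so they have the same irreducible
highest weight modules. The module $L$ of Theorem \ref{main-1} is a direct sum of
irreducible highest weight $\g^\chi$-modules, and for either order its singular
weight spaces are the multiplicity spaces. The theorem is therefore independent
of this choice.
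\end{rem}

\subsection{Gaudin algebras}\label{sec:Gaudin}
Put $E_{ab}(u)=\sum_{j\ge0}(E_{ab}\otimes t^j)u^{-j-1}$. On a tensor product with
evaluation points $z\in\X_\ell$, it acts as $\sum_iE_{ab}^{(i)}/(u-z_i)$. Consider
the matrix
\[
M_{ab}=\delta_{ab}(\pa-\chi_a)-(-1)^{|a|}E_{ab}(u),\qquad a,b\in K,
\]
over the algebra of pseudodifferential operators. Let $M_{<a}$ be its submatrix on
the indices less than $a$. The Berezinian of $M$ is
\begin{equation}\label{eq:Ber}
\Ber_K=\prod_{a\in K}\Delta_a^{(-1)^{|a|}},\qquad
\Delta_a=M_{aa}-\sum_{b,c<a}M_{ab}\,(M_{<a}^{-1})_{bc}\,M_{ca}.
\end{equation}
It does not depend on the order of $K$ \cite[Section 3]{HM}. Its coefficients with
respect to $\pa$ and $u^{-1}$ generate a commutative algebra
$\cB_K^\chi\subset U(\g_K[t])$, the \emph{Gaudin algebra} with twist $\chi$
\cite{MR}, \cite[Section 4]{HM}. It commutes with $\g_K^\chi$, because it is
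obtained from the $\g_K$-invariant Segal--Sugawara vectors of \cite{MR} by a
$\g^\chi_K$-equivariant evaluation map. We write $\cB^\chi=\cB_I^\chi$.

If $K=\{1,\dots,N\}$ is purely even, we write $\cB_N^\chi$ for the Gaudin algebra.
The Berezinian is then the differential operator
\begin{equation}\label{eq:cdet}
\cD=\sum_{\sigma\in S_N}{\rm sgn}(\sigma)\,M_{\sigma(1),1}\cdots M_{\sigma(N),N}.
\end{equation}
Replacing $\delta_{ab}\chi_a$ by the entries of any $N\times N$ matrix $\Xi$ gives a
commutative algebra $\cB_N^\Xi$. By \cite{CM}, this is the algebra constructed in
\cite{FFRy} from the center at the critical level. We use the following known
results.

\begin{prop}\label{prop:known}
Let $L$ be a tensor product of irreducible polynomial $\gl(N)$-modules, and let
$z\in\X_\ell$.
\begin{enumerate}[\normalfont(i)]
\item {\rm\cite{MTV1}} The coefficients of $\cD$ are fixed by $\varpi$.
\item {\rm\cite{MTV2}} If the $\chi_a$ are distinct, every $L$-valued solution of
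$\cD f=0$ is a sum of functions $e^{cu}f_c(u)$ with $f_c$ polynomial.
\item {\rm\cite[Corollary 5]{FFRy}} If $\Xi$ is regular, that is, has one Jordan
block for each eigenvalue, then $L$ is a cyclic $\cB_N^\Xi$-module.
\end{enumerate}
\end{prop}

If $K$ is purely odd and $|K|=N$, then again $\g_K=\gl(N)$. Extend $\varpi$ to
pseudodifferential operators by $\pa\mapsto-\pa$. It sends $M_{ba}$ to minus the
$(a,b)$ entry of the purely even matrix with twist $-\chi$. By \eqref{eq:Ber}, it
sends $\Ber_K^{-1}$ to $(-1)^N\cD$, where $\cD$ has twist $-\chi$. By
Proposition \ref{prop:known}(i),
\begin{equation}\label{eq:odd}
\cB_K^\chi=\cB_N^{-\chi}\qquad\text{for $K$ purely odd.}
\end{equation}

\section{Factorizations of differential operators}\label{sec:ode}

In this section we study factorizations of a differential operator of order $N$
into first order factors, first near a finite point and then globally.

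\subsection{Log-free operators}
Let $\zeta\in\C$ and $t=u-\zeta$. Let $\la$ be regular dominant, and put
$\w\la_a=\la_a+N-a$. These numbers are distinct, and they decrease within each class
modulo $\Z$. A monic operator $D$ of order $N$, with coefficients in $A((t))$ for a
commutative $\C$-algebra $A$, is \emph{log-free of weight $\la$ at $\zeta$} if
\begin{equation}\label{eq:Frob}
t^ND=\sum_{j\ge0}t^jP_j(t\pa),\qquad P_j\in A[\theta],\qquad
P_0(\theta)=\prod_a(\theta-\w\la_a),
\end{equation}
and for every $a$ the equation $Df=0$ has a solution
$f_a^\circ\in t^{\w\la_a}(1+tA[[t]])$. We normalize $f_a^\circ$, uniquely, so that it
does not contain $t^{\w\la_b}$ for $b\ne a$. An operator with no pole at $\zeta$ is
log-free of weight $0$.

In this subsection, $A$ is $\C$ or $\C[\ve]$, and the coefficients are germs of
meromorphic functions. The series $f_a^\circ$ then converge and form a basis of
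solutions, so the local monodromy is diagonalizable.

\begin{lem}\label{lem:Wr}
Let $D$ be log-free of weight $\la$ over $\C$. If $f_b\in t^{\la_b}\C((t))$,
$a<b\le N$, are solutions, then
$\Wr(f_{a+1},\dots,f_N)\in t^{\la_{a+1}+\dots+\la_N}\C[[t]]$.
\end{lem}

\begin{proof}
The Wronskian is a linear combination of Wronskians
$\Wr(f^\circ_{j_{a+1}},\dots,f^\circ_{j_N})$, where the $j_b$ are distinct and
$\la_{j_b}-\la_b\in\Z$. Such a Wronskian has order
$\sum_b\w\la_{j_b}-\binom{N-a}2$. As $\w\la$ decreases within each class, this order
lies in $\la_{a+1}+\dots+\la_N+\Z_+$.
\end{proof}

Suppose that $D=\prod_a(\pa-h_a)$ is log-free of weight $\la$ over $\C$, with
$h_a$ meromorphic. A tuple $\phi=(\phi_a)$ of meromorphic germs is a
\emph{variation} of this factorization if $\prod_a(\pa-h_a-\ve\phi_a')$ is log-free
of weight $\la$ over $\C[\ve]$. The next lemma is a form of the Lagrangian property
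of the Bethe ansatz equations which stays valid when Bethe roots collide with each
other or with a singular point.

\begin{lem}\label{lem:res}
If $\phi$ and $\psi$ are variations of the same factorization, then
$\sum_a\Res_\zeta\phi_a\psi_a'=0$.
\end{lem}

\begin{proof}
Let $H=\diag(h_a)+\sum_aE_{a+1,a}$. For meromorphic matrices $\xi,\eta$, set
\[
\nabla\xi=\xi'-[H,\xi],\qquad \omega(\xi,\eta)=\Res_\zeta\tr(\xi\,\nabla\eta).
\]
The form $\omega$ is skew-symmetric.

Let $f_b^\circ$ be the normalized solutions of the operator deformed by $\phi$, and
let $\Phi_{ab}=\prod_{j>a}(\pa-h_j-\ve\phi_j')f_b^\circ$. Then
\[
\Phi'=(H+\ve\diag\phi')\Phi,\qquad
\Phi=Q\,t^{E},\qquad Q=U\diag(t^{a-N})\,G,\qquad E=\diag(\w\la_b).
\]
Here $U$ is meromorphic and upper unitriangular, and
$G_{ab}=t^{N-a-\w\la_b}\pa^{N-a}f^\circ_b$ is holomorphic. The matrix $G(0)$ is
independent of $\ve$, and it is invertible since the $\w\la_b$ are distinct. Denote
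the coefficient of $\ve$ by a dot, and from now on evaluate undotted matrices at
$\ve=0$. The meromorphic matrix $\xi=\dot\Phi\Phi^{-1}$ satisfies
\[
\nabla\xi=\diag\phi',\qquad \xi=\xi_++Q\xi_0Q^{-1},
\]
where $\xi_+=\dot UU^{-1}$ is strictly upper triangular, and $\xi_0=G^{-1}\dot G$ is
holomorphic and vanishes at $t=0$. Define $\eta,\eta_+,\eta_0$ in the same way from
$\psi$. The matrix $Q$ at $\ve=0$ is the same for both. Therefore
\[
\omega(\xi-\xi_+,\eta-\eta_+)
=\Res_\zeta\tr\big(\xi_0(\eta_0'-t^{-1}[E,\eta_0])\big)=0 .
\]
Since $\nabla\xi$ and $\nabla\eta$ are diagonal and $\nabla\eta_+$ is upper
triangular, we have
$\omega(\xi_+,\eta)=\omega(\eta_+,\xi)=\omega(\xi_+,\eta_+)=0$. Hence
$\omega(\xi,\eta)=0$.

The system for $\Phi$ is lower triangular. So $\Phi$ becomes lower triangular after
right multiplication by a constant matrix in $GL_N(\C[\ve])$, for instance by the
inverse of its value at some $t\neq0$. Consequently $\xi+\Phi Y\Phi^{-1}$ is lower
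triangular for some constant matrix $Y$. Its entries lie in
$\bigoplus_{c\in\C/\Z}t^c\C((t))$. Let $\xi_-$ be its component with $c=0$. This is a
lower triangular meromorphic matrix with $\nabla\xi_-=\diag\phi'$, so its diagonal
entries differ from the $\phi_a$ by constants. As $\nabla(\xi-\xi_-)=0$, we obtain
$0=\omega(\xi,\eta)=\omega(\xi_-,\eta)=\sum_a\Res_\zeta\phi_a\psi'_a$.
\end{proof}

\begin{lem}\label{lem:pole}
Suppose in addition that $h_a=(\la_a+o_{a-1}-o_a)t^{-1}+O(1)$, where
$o_0=o_N=0$ and the $o_a\in\Z_+$ are not all zero. Then there is a variation
$\psi_a=\rho_{a-1}-\rho_a$ such that each $\rho_a$ has a pole of order at most $o_a$,
and some $\rho_a$ is not holomorphic.
\end{lem}

\begin{proof}
The kernels of the operators $\prod_{j>a}(\pa-h_j)$ form a flag invariant under the
monodromy, which is diagonalizable. So we can choose solutions
$f_j\in t^{\la_j}\C((t))$ such that $f_{a+1},\dots,f_N$ span the $a$th kernel. Put
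$W_a=\Wr(f_{a+1},\dots,f_N)$. Then $h_a=\ln'(W_{a-1}/W_a)$, and $W_a$ has order
$\la_{a+1}+\dots+\la_N+o_a$.

Let $b$ be maximal with $o_{b-1}>0$, and replace $f_b$ by $f_b+\ve f_b^\circ$. The new
Wronskians give a factorization of the same $D$ over $\C[\ve]$. This yields a
variation with $\rho_a=\dot W_a/W_a$, and Lemma \ref{lem:Wr} bounds the poles. Up to
sign, $\dot W_{b-1}=W_b\prod_{j>b}(\pa-h_j)f_b^\circ$. The second factor has leading
term $\prod_{j>b}(\w\la_b-\w\la_j)\,t^{\la_b}$. Thus $\rho_{b-1}$ has a pole of order
exactly $o_{b-1}$.
\end{proof}

\subsection{Exponents at infinity}
Set $\deg u=1$ and $\deg\pa=-1$. For a nonzero $P\in A((u^{-1}))[\pa]$ and $c\in\C$,
let $\sigma_c(P)$ be the homogeneous component of top degree of $e^{-cu}Pe^{cu}$. It
has the form $u^j\pi(u\pa)$ with $\pi$ a polynomial. We have
$\sigma_c(PQ)=\sigma_c(P)\sigma_c(Q)$ if one of the two polynomials has an invertible
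leading coefficient. For $A=\C$, the roots of $\pi$, with multiplicities, are the
\emph{$c$-exponents} of $P$. If $P$ kills $e^{cu}u^e(1+O(u^{-1}))$, then $e$ is a
$c$-exponent.

Fix $\chi\in\C^N$. We say that $D$ has \emph{type $\mu$} if
\[
\sigma_c(D)=\sigma_c\Big(\prod_a(\pa-\chi_a-\mu_au^{-1})\Big)\qquad
\text{for all $c\in\C$.}
\]
The right side does not change if terms $O(u^{-2})$ are added to the factors. The
$c$-exponents of such a $D$ are the numbers $e_a(\mu)$ of \eqref{eq:e} with
$\chi_a=c$.

For the rest of this section, fix $z\in\X_\ell$ and regular dominant weights
$\la^1,\dots,\la^\ell$. Let $D\in\C(u)[\pa]$ be monic of order $N$, with no finite
poles other than the $z_i$, and log-free of weight $\la^i$ at each $z_i$.

\begin{lem}\label{lem:distinct}
Let $D=PRQ$ in $\C(u)[\pa]$, where $R=\prod_{j=1}^k(\pa-\ln'g_j)$. Suppose that
$g_j\in e^{c_ju}T\,\C(u)^\times$, with $T=\prod_i(u-z_i)^{\tau_i}$ independent of
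$j$. Then for each $c$, the $c$-exponents of $R$ are distinct.
\end{lem}

\begin{proof}
The solution space of any product of consecutive factors of $R$ is a subquotient of
that of $D$. Its elements are therefore meromorphic away from the $z_i$, and its
monodromy at $z_i$ is diagonalizable. All eigenvalues of this monodromy equal that
of $T$. So these solutions are single-valued after division by $T$.

A basis of solutions of $R$ is given by the functions
\[
f_j=g_k\int\frac{g_{k-1}}{g_k}\int\cdots\int\frac{g_j}{g_{j+1}},\qquad j=1,\dots,k.
\]
By the first paragraph, every primitive that occurs here is single-valued. An
element of $e^{cu}\C(u)$ without residues has a primitive in $e^{cu}\C(u)$, as
integration by parts shows. We may thus choose the primitives successively so that
$f_j\in e^{c_ju}T\,\C(u)$. The span of the $f_j$ with $c_j=c$ contains functions of
$\#\{j\mid c_j=c\}$ different orders at infinity. These orders are $c$-exponents, and
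$\#\{j\mid c_j=c\}$ is the total number of $c$-exponents.
\end{proof}

\subsection{Admissible weights and rigidity}\label{sec:adm}
A \emph{block} is a maximal interval in $\{1,\dots,N\}$ on which every $\la^i$ has
integer differences. Write $e_a=e_a(\mu)$. An \emph{inversion} of $\mu$ is a pair
$a<b$ with $\chi_a=\chi_b$ and $e_b-e_a\in\N$. We call it
\begin{itemize}
\item \emph{right screened} if $(\chi_j,e_j)=(\chi_a,e_a)$ for some $j>b$ in the block
of $b$;
\item \emph{left screened} if $(\chi_j,e_j)=(\chi_b,e_b)$ for some $j<a$ in the block
of $a$.
\end{itemize}
For $0\le r\le N$, the weight $\mu$ is \emph{$r$-admissible} if every inversion
$(a,b)$ with $b>r$ is right screened and every inversion with $b\le r$ is left
screened. A weight without inversions is $r$-admissible for all $r$.

Let $k_0=k_N=0$ and $k_1,\dots,k_{N-1}\in\Z_+$, and put
\begin{equation}\label{eq:mu}
\mu_a=\sum_i\la_a^i+k_{a-1}-k_a,\qquad T_a=e^{\chi_au}\prod_i(u-z_i)^{\la^i_a}.
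\end{equation}
For monic polynomials $y_j$ of degree $k_j$, we write $h_j=\ln'(T_jy_{j-1}/y_j)$.
Then $h_j=\chi_j+\mu_ju^{-1}+O(u^{-2})$.

\begin{lem}\label{lem:rigid}
Let $\mu$ be $r$-admissible and $D$ of type $\mu$. Let $1\le a<b\le N$. Suppose that
the $y_j$ are given for $j<a$ and for $j\ge b$, and that
\begin{equation}\label{eq:partial}
D=\prod_{j<a}(\pa-h_j)\cdot Q\cdot\prod_{j>b}(\pa-h_j).
\end{equation}
\begin{enumerate}[\normalfont(i)]
\item If $b>r$, no nonzero polynomial $y$ of degree less than $k_{b-1}$ satisfies
$Q(T_by/y_b)=0$.
\item If $b\le r$, no nonzero polynomial $y$ of degree less than $k_a$ satisfies
$Q^*\big(y/(T_ay_{a-1})\big)=0$, where $Q^*$ is the formal adjoint of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Cancelling symbols in \eqref{eq:partial} gives
$\sigma_c(Q)=\sigma_c\big(\prod_{j=a}^b(\pa-\chi_j-\mu_ju^{-1})\big)$.

(i) Given such a $y$, put $k=k_{b-1}-\deg y\in\N$. Then $Q$ has the right factor
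$\pa-h$, where $h=\ln'(T_by/y_b)=\chi_b+(\mu_b-k)u^{-1}+O(u^{-2})$. Comparing
$\chi_b$-exponents, we find $a_1$ with $a\le a_1<b$, $\chi_{a_1}=\chi_b$ and
$e_{a_1}=e_b-k$. The inversion $(a_1,b)$ is right screened, say by $j$. Then
$(\pa-h)(\pa-h_{b+1})\cdots(\pa-h_j)$ has a repeated $\chi_b$-exponent. Since $b$ and
$j$ lie in one block, this contradicts Lemma \ref{lem:distinct}.

(ii) Put $k=k_a-\deg y\in\N$. Now $Q$ has the left factor $\pa-h$, where
$h=\ln'(T_ay_{a-1}/y)=\chi_a+(\mu_a+k)u^{-1}+O(u^{-2})$. We find $b_1$ with
$a<b_1\le b$, $\chi_{b_1}=\chi_a$ and $e_{b_1}=e_a+k$. The inversion $(a,b_1)$ is left
screened, say by $j$. Then $(\pa-h_j)\cdots(\pa-h_{a-1})(\pa-h)$ has a repeated
$\chi_a$-exponent, which again contradicts Lemma \ref{lem:distinct}.
\end{proof}

\section{Gaudin algebras for $\gl(N)$}\label{sec:even}

In this section we prove Theorem \ref{main-2} for all admissible weights. We write
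$\cB=\cB_N^\chi$. An \emph{eigenvalue} of $\cB$ on a finite-dimensional module $V$ is
a maximal ideal $\fm$ with $V/\fm V\ne0$, or equivalently the scalar operator
$D=\cD\bmod\fm$. Recall that $V$ is cyclic if and only if $\dim V/\fm V\le1$ for all
$\fm$.

\subsection{Local behavior of $\cD$}

\begin{lem}\label{lem:type}
For any tensor product $V$ of evaluation weight modules, the operator $\cD$ acting on
$V_\mu^\co$ has type $\mu$.
\end{lem}

\begin{proof}
After conjugation by $e^{cu}$, the entries $M_{aa}$ with $\chi_a\neq c$ have leading
term $c-\chi_a$, and all other entries have degree at most $-1$. So the part of top
degree in \eqref{eq:cdet} is $\prod_{\chi_a\ne c}(c-\chi_a)$ times the column
determinant of $(\delta_{ab}\pa-E_{ab}u^{-1})_{\chi_a=\chi_b=c}$. In a term with
$\sigma\ne1$, the leftmost off-diagonal factor lies in $\fn_-^\chi u^{-1}$. Only the
diagonal term survives on $V^\co$.
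\end{proof}

Part (ii) of the next lemma follows Rybnikov's idea \cite{Ry} of deducing the case
$\chi=0$ from that of a regular nilpotent twist.

\begin{lem}\label{lem:fd}
Let $L$ be a tensor product of irreducible polynomial modules, let $z\in\X_\ell$, and
let $\chi\in\C^N$ be arbitrary.
\begin{enumerate}[\normalfont(i)]
\item The conclusion of Proposition {\rm\ref{prop:known}(ii)} holds.
\item Each $L_\mu^\co\cong L_\mu^\sing$ is a cyclic $\cB$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $k$ exceed all entries of all weights of $L$. If the $\chi_a$ are distinct,
Proposition \ref{prop:known}(ii) and Lemma \ref{lem:type} show that
$\prod_a(\pa-\chi_a)^k$ kills every solution. A solution with given initial values
depends analytically on $\chi$, so this holds for all $\chi$.

(ii) Choose a regular matrix $\Xi\in\chi+\fn_+^\chi$. Regard $L$ in two ways as a
module over the polynomial ring on the coefficients of \eqref{eq:cdet}, using the
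twists $\Xi$ and $\chi$. Grade $L$ by depth, that is, by the number of simple roots
subtracted from its highest weight. Each coefficient for $\Xi$ equals the one for
$\chi$ plus terms that strictly increase the depth. So the second module is the
associated graded module of the first.

Let $\fm$ be an eigenvalue on $L_\mu^\sing$, and let $E^\Xi$ and $E^\chi$ be its
generalized eigenspaces in the two modules. Then $E^\chi={\rm gr}\,E^\Xi$, and $E^\Xi$
is cyclic by Proposition \ref{prop:known}(iii). A dominant integral weight of
$\gl(N)^\chi$ is determined by the sets $\{e_a\mid\chi_a=c\}$. By
Lemma \ref{lem:type}, the $\gl(N)^\chi$-module $E^\chi$ is therefore isotypic of
highest weight $\mu$. Its part of least depth is $E^\chi\cap L_\mu^\sing$. This part is
a quotient of $E^\Xi$, and so it is cyclic.
\end{proof}

\begin{prop}\label{prop:logfree}
Let $\la$ be regular dominant. On a tensor product whose $i$th factor is $L(\la)$
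and whose other factors are arbitrary, $\cD$ is log-free of weight $\la$ at $z_i$,
over the image of $\cB$.
\end{prop}

\begin{proof}
Take $i=1$ and $U=U(\gl(N))$. Expand $t^N\cD=\sum_jt^jP_j(t\pa)$ at $z_1$. The
coefficients of the $P_j$ lie in the image of $\cB$ in $U^{\otimes\ell}$. The term
$t^{-N}P_0(t\pa)$ is the untwisted operator $\cD$ of the first factor alone. Its
coefficients are central in $U$, so by the proof of Lemma \ref{lem:type}, $P_0$ acts on
$L(\la)$ as $\pi(\theta)=\prod_b(\theta-\w\la_b)$.

Fix $a$. Define elements of $U^{\otimes\ell}$ by $c_0=1$ and
\[
r_j=\sum_{k<j}P_{j-k}(\w\la_a+k)\,c_k,\qquad c_j=-r_j/\pi(\w\la_a+j)\qquad(j\in\N).
\]
If $\pi(\w\la_a+j)=0$, put $c_j=0$ instead, and call $r_j$ an \emph{obstruction}. It
suffices to show that the finitely many obstructions lie in
$\Ann L(\la)\otimes U^{\otimes(\ell-1)}$.

They vanish on a tensor product $L$ of irreducible polynomial modules. Indeed, by
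Lemma \ref{lem:fd}(i), the power series solutions form a space of dimension
$N\dim L$. Such a solution is determined by its coefficients at the $N$ powers
$t^{\w\la_b}$, so these coefficients can be prescribed freely.

Next suppose that the classes of indices defined by $\la_a-\la_b\in\Z$ are intervals.
Let $\la(\tau)$ be obtained from $\la$ by adding an independent parameter on each
interval. The parabolic Verma modules $V(\tau)$ of highest weight $\la(\tau)$, for the
Levi subalgebra given by these intervals, can be realized on one space with an action
polynomial in $\tau$. The obstructions extend to rational functions $r_j(\tau)$ that
are regular at $\tau=0$. Fix a vector $v$ of that space and a tensor product $V'$ of
$\ell-1$ irreducible polynomial modules. Suppose that $\la(\tau)$ is a partition with
sufficiently large gaps between the intervals. Then $r_j(\tau)$ is an obstruction for
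$\la(\tau)$, and $V(\tau)\to L(\la(\tau))$ is injective in the bounded range of depths
involved in $r_j(\tau)(v\otimes V')$. Hence $r_j(\tau)(v\otimes V')=0$. Such $\tau$ are
Zariski dense, so the equality holds at $\tau=0$. The modules $V'$ separate the
elements of $U^{\otimes(\ell-1)}$, and $L(\la)$ is a quotient of $V(0)$. This proves
the claim for such $\la$.

In general, permute the numbers $\w\la_a$, keeping their order within each class, so
that the classes become intervals. This gives a regular dominant weight with the same
central character and the same obstructions. The annihilator is also the same, because
for a regular dominant weight it is the unique maximal ideal of $U$ with the given
central character \cite[Kapitel 5]{Ja}.
\end{proof}

\subsection{Families with auxiliary points}
Fix $\chi$, regular dominant weights $\la^1,\dots,\la^\ell$ and integers $k_a$ as in
Section \ref{sec:adm}. In this subsection $\ell=0$ is allowed. Choose $s\in\N$ with
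$s\ge k_a$ for all $a$, and choose $w_1,\dots,w_s$ with $(z,w)\in\X_{\ell+s}$. Let $S$
be the polynomial ring in the $Ns$ coordinates of $\nu=(\nu^1,\dots,\nu^s)$.

Let $V$ be the tensor product of the modules $L(\la^i)$ at the points $z_i$ and the
universal Verma modules of highest weights $\nu^j$ at the points $w_j$. Define
$\mu(\nu)$ and $T_a$ by \eqref{eq:mu}, including the pairs $(w_j,\nu^j)$ among the
pairs $(z_i,\la^i)$. Set
\[
C=V^\co_{\mu(\nu)},\qquad \cA=\text{the image of $S\otimes\cB$ in $\End_S(C)$},
\qquad \Sigma=\Spec\cA .
\]
The action of $\fn_-^\chi$ does not involve $\nu$, so $C$ is a free $S$-module of finite
rank. Thus $\cA$ is finite and torsion-free over $S$, and every irreducible component
of $\Sigma$ has dimension $Ns$ and maps onto $\Spec S$. By a point of $\Sigma$ we mean a
closed point.

A hat will denote the same objects for the family with universal Verma modules at all
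$\ell+s$ points. Then $S$, $C$ and $\cA$ are quotients of $\widehat S$, $\widehat C$ and
$\widehat\cA$. In particular, $\Sigma\subseteq\widehat\Sigma$.

\begin{prop}\label{prop:y}
There are a nonzero $g\in S$ and monic polynomials $y_a\in\cA[g^{-1}][u]$ of degree
$k_a$ such that
\begin{equation}\label{eq:fact}
\cD=\prod_{a=1}^N\Big(\pa-\ln'\frac{T_ay_{a-1}}{y_a}\Big)\qquad\text{on $C[g^{-1}]$.}
\end{equation}
They can be taken to be the images of the corresponding $\hat g$ and $\hat y_a$.
\end{prop}

\begin{proof}
We will obtain $\hat g$ as a product of linear functions
\begin{equation}\label{eq:den}
e_a(\mu(\nu))-e_b(\mu(\nu))+j,\qquad a<b,\quad\chi_a=\chi_b,\quad j\in\N .
\end{equation}
Their images in $S$ are nonzero since $s\ge1$. So we may assume $\ell=0$.

Invert all the functions \eqref{eq:den}. By Lemma \ref{lem:type}, $\cD$ has a unique
formal solution of the form $e^{\chi_Nu}u^{\mu_N}(1+O(u^{-1}))$. Indeed, the recursion
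for its coefficients divides only by integers, by nonzero differences
$\chi_a-\chi_b$, and by functions \eqref{eq:den}. Split off the corresponding right
factor of $\cD$. The remaining factor has type $(\mu_1,\dots,\mu_{N-1})$. By induction,
there is a unique factorization $\cD=\prod_a(\pa-h_a)$ with
$h_a=\chi_a+\mu_au^{-1}+O(u^{-2})$. It can be written uniquely in the form
\eqref{eq:fact} with $y_0=1$ and formal series $y_a=u^{k_a}(1+O(u^{-1}))$.

We must show that the coefficients of negative powers of $u$ in the $y_a$ vanish.
Let $w$ and $\chi$ vary too, with $\gl(N)^\chi$ fixed. These coefficients are matrices
of rational functions of $(\nu,w,\chi)$. It is therefore enough to treat real $w$ and
$\chi$, and partitions $\nu^j$ with large gaps. Then $\mu(\nu)$ is dominant, and the
fiber of $C$ at $\nu$ is
\begin{equation}\label{eq:fiber}
\big(L(\nu^1)\otimes\cdots\otimes L(\nu^s)\big)^\co_{\mu(\nu)}.
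\end{equation}
On this space $\cB$ is diagonalizable, by Proposition \ref{prop:known}(i) and the
positivity of the contravariant form. Let $D$ be an eigenvalue. By
Lemmas \ref{lem:type} and \ref{lem:fd}(i), its kernel has a basis $f_1,\dots,f_N$ with
$e^{-\chi_au}f_a$ a polynomial of degree $e_a$. Let $W_a=\Wr(f_{a+1},\dots,f_N)$. The
pairs $(\chi_a,e_a)$ are distinct, so $W_a$ is $e^{(\chi_{a+1}+\dots+\chi_N)u}$ times a
polynomial of degree $\mu_{a+1}+\dots+\mu_N$. By uniqueness of the factorization,
$h_a=\ln'(W_{a-1}/W_a)$. Hence $y_a$ is proportional to $W_a/(T_{a+1}\cdots T_N)$,
which is a polynomial by Lemma \ref{lem:Wr}.

The $y_a$ thus have finitely many coefficients, and we take a common denominator $g$.
\end{proof}

For a point $x\in\Sigma$, the local ring $\cO_x$ embeds in $\cO_x[g^{-1}]$. Let
$\Sigma^\circ$ be the open set of those $x$ for which all $y_a$ lie in $\cO_x[u]$ and
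all $y_a(w_j)$ are units of $\cO_x$.

\begin{prop}\label{prop:smooth}
\begin{enumerate}[\normalfont(i)]
\item The scheme $\Sigma^\circ$ is smooth, and $C$ is locally free on it.
\item The points at which all $y_a(z_i)$ are nonzero are dense in $\Sigma^\circ$.
\item The rank of $C$ on $\Sigma^\circ$ is one.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $x\in\Sigma^\circ$. In what follows, $y_a$ denotes the value at $x$, and $Z$ is
the set of all roots of the $y_a$. Let $\cP$ be the space of tuples of polynomials
$\dot y=(\dot y_a)$ with $\deg\dot y_a<k_a$, and let $\cV=\C^{Ns}\oplus\cP$. By
\eqref{eq:fact}, a tangent vector at $x$ is determined by the derivatives
$(\dot\nu,\dot y)$ of $\nu$ and $y$. So the Zariski tangent space $T_x\Sigma$ is a
subspace of $\cV$. To $\xi=(\dot\nu,\dot y)\in\cV$ attach the functions
\[
\phi^\xi_a=\sum_j\dot\nu_a^j\log(u-w_j)+\frac{\dot y_{a-1}}{y_{a-1}}-\frac{\dot y_a}{y_a},
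\]
and define
\[
\Omega_\zeta(\xi,\eta)=\sum_a\Res_\zeta\,\phi_a^\xi\,(\phi_a^\eta)',\qquad
\Omega=\sum_{\zeta\in Z}\Omega_\zeta .
\]
No $w_j$ lies in $Z$. Hence these are skew-symmetric forms on $\cV$, independent of the
branches of the logarithms.

The subspace $\C^{Ns}$ is isotropic for $\Omega$. By the residue theorem, the pairings
of $\xi\in\cP$ with the coordinate vectors of $\C^{Ns}$ are the numbers
$-\phi_a^\xi(w_j)$. If they all vanish, then $\dot y_a(w_j)=0$ for all $a$ and $j$, and
so $\xi=0$ because $s\ge k_a$. Thus
\begin{equation}\label{eq:onto}
\text{$\Omega$ induces a surjection $\C^{Ns}\to\cP^*$.}
\end{equation}
It follows that $\Omega$ has rank at least $2\dim\cP$. Hence every isotropic subspace
of $\cV$ has dimension at most $Ns$.

A vector $\xi\in T_x\Sigma$ is a homomorphism $\cO_x\to\C[\ve]$. The image of $\cD$
under it is log-free at every $\zeta\in Z$. This is Proposition \ref{prop:logfree} if
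$\zeta$ is one of the $z_i$, and otherwise $\cD$ has no pole at $\zeta$. So $\phi^\xi$ is
a variation at $\zeta$, and $T_x\Sigma$ is isotropic by Lemma \ref{lem:res}. Therefore
$\dim T_x\Sigma\le Ns=\dim\cO_x$, and $\cO_x$ is regular. The coordinates of
$\nu-\nu(x)$ form a regular sequence of length $Ns$ on $C_x$. By the
Auslander--Buchsbaum formula, $C_x$ is free over $\cO_x$.

(ii) On a dense open subset of $\Sigma^\circ$, the orders of vanishing of the $y_a$ at
the $z_i$ are locally constant. Let $x$ lie in this subset, and suppose that
$\zeta=z_i$ belongs to $Z$. Then $\dot y_a/y_a$ is holomorphic at $\zeta$ for every
vector in $T_x\Sigma$. Take $\psi$ and $\rho_a$ from Lemma \ref{lem:pole}, with $o_a$
the order of $y_a$ at $\zeta$. Let $\eta\in\cP$ be the element for which
$\dot y_a/y_a$ is the polar part of $\rho_a$.

For $\xi\in T_x\Sigma$, both $\phi^\xi$ and $\phi^\eta-\psi$ are holomorphic at $\zeta$.
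So $\Omega_\zeta(\xi,\eta)=0$ by Lemma \ref{lem:res}. At the other points of $Z$,
$\phi^\eta$ is holomorphic. Hence the functional $(\Omega-\Omega_\zeta)(\cdot,\eta)$ on
$\cV$ vanishes on $\C^{Ns}$. By \eqref{eq:onto}, it equals $\Omega(\cdot,\eta_1)$ for
some $\eta_1\in\C^{Ns}$. Then $\eta-\eta_1$ is orthogonal to $T_x\Sigma$. It does not
belong to $T_x\Sigma$, since some $\rho_a$ has a pole. This gives an isotropic subspace
of dimension $Ns+1$, a contradiction.

(iii) First consider $\widehat\Sigma$. The points $x$ with
$\dim\widehat C/\fm_x\widehat C\ge2$ form a closed set, whose image in
$\Spec\widehat S$ is closed. By \eqref{eq:fiber} and Lemma \ref{lem:fd}(ii), this image
omits the tuples of partitions with large gaps. So the closed set contains no component
of $\widehat\Sigma$. By (i), $\widehat C$ has rank one on $\widehat\Sigma^\circ$.

By (ii), each component of $\Sigma^\circ$ contains a point $x$ at which $g$ and all
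$y_a(z_i)$ are nonzero. Such a point lies in $\widehat\Sigma^\circ$, and the nonzero
space $C/\fm_xC$ is a quotient of $\widehat C/\fm_x\widehat C$. So the rank of $C$ is
one at $x$, and hence on the whole component.
\end{proof}

\subsection{Cyclicity}

\begin{thm}\label{thm:even}
Let $L=L(\la^1)\otimes\cdots\otimes L(\la^\ell)$ with all $\la^i$ regular dominant. Let
$\chi\in\C^N$, $z\in\X_\ell$ and $0\le r\le N$.
\begin{enumerate}[\normalfont(i)]
\item If $\mu$ is $r$-admissible, then $L_\mu^\co$ is a cyclic $\cB_N^\chi$-module.
\item The modules $L^\co_\mu$ for two different $r$-admissible weights have no common
eigenvalue.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\mu$ has the form \eqref{eq:mu}. Let $\fm$ be an eigenvalue on
$L_\mu^\co$, with scalar operator $D$. By Lemma \ref{lem:type} and
Proposition \ref{prop:logfree}, $D$ satisfies the hypotheses of
Lemma \ref{lem:rigid}. Choose auxiliary points $w_j$. The trivial module is a quotient of
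the Verma module of highest weight $0$, so $L_\mu^\co$ is a quotient of $C$ on which
$\nu$ acts by zero. Thus $\fm$ defines a point $x\in\Sigma$ over $\nu=0$.

We claim that all $y_j$ lie in $\cO_x[u]$, and that their values at $x$ are determined
by $D$ and $\mu$ independently of $w$. Suppose that this is known for $j<a$ and for
$j\ge b$, where $a<b$. We start from $(a,b)=(1,N)$. Dividing $\cD$ on the left and on the
right by the known monic factors, we see that the product $Q$ of the factors of
\eqref{eq:fact} with indices $a,\dots,b$ has coefficients in $\cO_x((u^{-1}))$.

If $b>r$, consider the identity $Q(T_by_{b-1}/y_b)=0$. It is a system of inhomogeneous
linear equations over $\cO_x$ for the $k_{b-1}$ lower coefficients of $y_{b-1}$. By
Lemma \ref{lem:rigid}(i), its homogeneous part has rank $k_{b-1}$ at $x$. By Cramer's
rule, $y_{b-1}\in\cO_x[u]$, and its value at $x$ is the only solution of the reduced
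system. That system does not involve $w$, since $\nu(x)=0$. If $b\le r$, the identity
$Q^*(y_a/(T_ay_{a-1}))=0$ and Lemma \ref{lem:rigid}(ii) give the same conclusion for
$y_a$. In both cases $b-a$ decreases, and the claim follows.

Now choose the $w_j$ again, away from the roots of these polynomials. Then
$x\in\Sigma^\circ$. By Proposition \ref{prop:smooth},
$\dim L_\mu^\co/\fm L_\mu^\co\le\dim C/\fm_xC=1$. This proves (i).

If $D$ occurs for two $r$-admissible weights, run the above recursion for both. At each
step, the two new monic polynomials solve the same linear equation.
Lemma \ref{lem:rigid}, applied to each weight, shows that their degrees are equal, and
then that they coincide. So the $k_a$ agree, which proves (ii).
\end{proof}

\section{Gaudin algebras for $\gl(p+m|q+n)$}\label{sec:super}

In this section we transfer the singular weight spaces of a tensor product of
unitarizable $\g$-modules to $\gl(N)$. We then verify the hypotheses of
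Theorem \ref{thm:even} and prove Theorem \ref{main-1}. A prime on a partition denotes
its conjugate.

\subsection{Super duality}\label{sec:SD}
The construction below uses the truncation functors of \cite{CLW}. Their compatibility
with Berezinians was exploited in \cite{ChL1,CCL2}. We give the details because we need
a twist and two independent real levels.

Fix $\chi\in\C^I$ and a large integer $R$. Let $J_\pm=I_\pm\times\{1,\dots,R\}$ consist of
odd elements, and put $\chi_{(a,j)}=\chi_a$. Order $\w I_\pm=I_\pm\sqcup J_\pm$ in any way
extending the order of $I_\pm$. We consider the ordered sets
\[
K=K_-\sqcup I_0\sqcup K_+,\qquad K_\pm\in\{I_\pm,\,J_\pm,\,\w I_\pm\}.
\]
Among them are $I$, the purely odd set $J=J_-\sqcup I_0\sqcup J_+$, and
$\w I=\w I_-\sqcup I_0\sqcup\w I_+$. Let $\fl_K=\g_{K_-}\oplus\g_{I_0}\oplus\g_{K_+}$, and
let $\fu_K$ be the nilradical of the corresponding upper triangular parabolic subalgebra.

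A \emph{label} $\Lambda=(d^-,\alpha;\kappa;d^+,\beta)$ consists of real numbers $d^\pm$,
partitions $\alpha$ and $\beta$, and the real highest weight $\kappa$ of a
finite-dimensional $\g_{I_0}$-module. With $\mathbb S$ denoting Schur functors, put
\[
F_K(\Lambda)=\big(\C_{d^-\Str}\otimes\mathbb S_\alpha V_{K_-}^*\big)\otimes L(\kappa)\otimes
\big(\C_{d^+\Str}\otimes\mathbb S_\beta V_{K_+}\big).
\]
By Schur--Sergeev duality \cite[Chapter 3]{CW}, tensor powers of the natural module, or
of its dual, are completely reducible, and the $\fl_K$-module $F_K(\Lambda)$ is
irreducible or zero. When it is nonzero, its highest weight is $\kappa$ on $I_0$ and
\begin{equation}\label{eq:weights}
\begin{aligned}
&(\dots,d^--\alpha_2,\,d^--\alpha_1)\ \text{on }I_-,&\quad
&(d^++\beta_1,\,d^++\beta_2,\dots)\ \text{on }I_+,\\
&(\dots,-d^--\alpha'_2,\,-d^--\alpha'_1)\ \text{on }J_-,&
&(-d^++\beta'_1,\,-d^++\beta'_2,\dots)\ \text{on }J_+,
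\end{aligned}
\end{equation}
whenever $K_\pm$ is the set indicated. Let $L_K(\Lambda)$ be the irreducible quotient of
the $\g_K$-module parabolically induced from $F_K(\Lambda)$.

Fix labels $\Lambda_1,\dots,\Lambda_\ell$ with $F_I(\Lambda_i)\ne0$ and with levels
$d_i^\pm$. Put $d^\pm=\sum_id_i^\pm$ and $L_K=\bigotimes_iL_K(\Lambda_i)$.

\begin{prop}\label{prop:SD}
Let $\mu$ be a weight of $L_I^\sing$. For each $c$, the restriction of $\mu$ to $I^c$ is
the highest weight of $F_{I^c}(\Gamma^c)$ for a label
$\Gamma^c=(d^-,\alpha^c;\kappa^c;d^+,\beta^c)$.

Let $R$ be sufficiently large, and let $K_\pm\in\{I_\pm,J_\pm\}$. Let $\mu_K$ be the
weight whose restriction to each $K^c$ is the highest weight of $F_{K^c}(\Gamma^c)$. Then
there is a linear isomorphism
\[
(L_I)^\sing_\mu\longrightarrow(L_K)^\sing_{\mu_K},
\]
defined over $\R$, which multiplies the contravariant form by a nonzero constant and
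carries $\Ber_I$ to $P_1\Ber_KP_2$. Here $P_1$ and $P_2$ are invertible scalar
pseudodifferential operators that do not depend on $\mu$.
\end{prop}

In particular, these isomorphisms identify the images of $\cB_I^\chi$ and $\cB_K^\chi$ on
any finite sum of singular weight spaces, once $R$ is large enough for all of them.

\begin{proof}
By the PBW theorem, $L_{\w I}$ is a direct sum of $\fl_{\w I}$-modules
$F_{\w I}(\Lambda)$ with levels $d^\pm$. So for $a\in\w I_\pm$, the operator
$N_a=\pm(E_{aa}-(-1)^{|a|}d^\pm)$ has eigenvalues in $\Z_+$. The same holds on each tensor
factor, with its own levels. Let ${\sf t}_K$ denote the joint kernel of the $N_a$ with
$a\notin K$. This truncation commutes with tensor products. On each truncated factor,
\begin{equation}\label{eq:kill}
E_{ab}\ \text{acts by zero if $a\ne b$ and either $a\in\w I_-\setminus K$ or
$b\in\w I_+\setminus K$,}
\end{equation}
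since otherwise $N_a$ or $N_b$ would have the eigenvalue $-1$.

By the PBW theorem again, the $\g_K$-module ${\sf t}_KL_{\w I}(\Lambda_i)$ is generated by
${\sf t}_KF_{\w I}(\Lambda_i)=F_K(\Lambda_i)$. By \eqref{eq:kill}, its $\fu_K$-invariants
are $\fu_{\w I}$-invariant, and so they lie in $F_K(\Lambda_i)$. It is therefore
irreducible. Hence ${\sf t}_KL_{\w I}=L_K$, and the contravariant form of $L_{\w I}$
restricts to a nonzero multiple of that of $L_K$.

Compute $\Ber_{\w I}$ in the order $(\w I_-\setminus K)<K<(\w I_+\setminus K)$. Expand
$M_{<a}^{-1}$ in \eqref{eq:Ber} as a geometric series around its diagonal part. Then
$\Delta_a-M_{aa}$ is a signed sum of products
$M_{ab_1}M_{b_1b_1}^{-1}M_{b_1b_2}\cdots M_{b_ka}$, with all $b_j<a$ and consecutive
indices distinct. Apply such a product to $L_K$, reading from the right. By
\eqref{eq:kill}, it vanishes unless all its indices lie in $K$. So on $L_K$, the operator
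$\Delta_a$ is the corresponding factor of $\Ber_K$ if $a\in K$, and is the scalar operator
$\pa-\chi_a-\sum_id_i^\pm/(u-z_i)$ if $a\in\w I_\pm\setminus K$. Thus $\Ber_{\w I}$ acts on
$L_K$ as $\Ber_K$, up to invertible scalar operators on the left and on the right. This
applies to $K=I$ as well.

The space of invariants of $\fu_{\w I}\cap\g_{\w I}^\chi$ in $L_{\w I}$ is completely
reducible over $\fl^\chi=\fl_{\w I}\cap\g_{\w I}^\chi$. Write it as
\[
\bigoplus_\Gamma H_\Gamma\otimes F(\Gamma),\qquad
F(\Gamma)=\bigotimes_cF_{\w I^c}(\Gamma^c),
\]
where $\Gamma=(\Gamma^c)$ runs over families of labels with levels $d^\pm$. The algebra
$\cB_{\w I}^\chi$ acts on the spaces $H_\Gamma$. By \eqref{eq:kill}, $L_K^\sing$ consists
of the highest weight vectors for $\fl_K\cap\g_K^\chi$ in the truncation of this sum. So
it is the sum of the spaces $H_\Gamma\otimes f_K$, where $f_K$ is a highest weight vector
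of ${\sf t}_KF(\Gamma)=\bigotimes_cF_{K^c}(\Gamma^c)$, taken over all $\Gamma$ for which
this truncation is nonzero. By \eqref{eq:weights}, the weight of $f_K$ determines
$\Gamma$. This proves the first assertion. It also shows that for large $R$, the two
singular weight spaces are $H_\Gamma\otimes f_I$ and $H_\Gamma\otimes f_K$ with the same
$\Gamma$.

All these constructions are defined over $\R$. Choose a real weight vector
$x\in U(\fl^\chi)$ with $xf_I=f_K$. Its action is an isomorphism between the two spaces,
and it commutes with $\Ber_{\w I}$. The vectors $f_I$ and $f_K$ span their weight spaces
in $F(\Gamma)$. Hence $\varpi(x)xf_I=c_0f_I$, where $c_0=(f_K,f_K)/(f_I,f_I)\ne0$ is
computed with the contravariant form of $F(\Gamma)$. So $(xv,xv')=c_0(v,v')$ for
$v,v'\in H_\Gamma\otimes f_I$.
\end{proof}

\subsection{Unitarizable highest weights}
We will use the following standard computation twice. Suppose that an odd index $a$ is
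immediately followed by even indices $b_1<\dots<b_k$, and let $v_0$ be a singular vector
of weight $\nu$ for the general linear superalgebra on these indices. Put
$v_j=E_{b_ja}v_{j-1}$ and
\[
Z_{ab}=E_{aa}+E_{bb}=E_{ab}E_{ba}+E_{ba}E_{ab}\qquad(\text{$a$ odd, $b$ even}).
\]
The weight of $E_{ab_j}v_{j-1}$ is not below $\nu$, so this vector is zero. Hence
\begin{equation}\label{eq:chain}
E_{ab_j}v_j=Z_{ab_j}v_{j-1}=x_jv_{j-1},\qquad x_j=\nu_a+\nu_{b_j}-j+1 .
\end{equation}
Each argument below has a \emph{mirror image}, obtained by reversing the order of the
indices and changing the signs of all weights. It exchanges $I_-$ with $I_+$, $\alpha$
with $\beta$, and left with right screening.

Let $L(\la)$ be a unitarizable $\g$-module. We write it as $L_I(\Lambda)$, where
$d^-=\la_{\min I_-}$ and $d^+=\la_{\max I_+}$, and where $d^\pm=0$ if $I_\pm$ is empty. Let
$\la^\sharp$ be the highest weight of $L_J(\Lambda)$. Let $\gamma^+-d^+$ be its last entry
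before $J_+$, and let $-\gamma^--d^-$ be its first entry after $J_-$. We use $\gamma^\pm$
only when $J_\pm\neq\emptyset$ and this entry exists. Call $\la$ \emph{integral} if
$\la^\sharp$ has integer differences on $J$. Otherwise we say that $\la$ is of
\begin{itemize}
\item \emph{kind $(+)$} if $\la^\sharp$ has integer differences on $J_-\sqcup I_0$ and
$\gamma^+>m-1$;
\item \emph{kind $(-)$} if $\la^\sharp$ has integer differences on $I_0\sqcup J_+$ and
$\gamma^->p-1$;
\item \emph{kind $(\pm)$} if $I_-$, $I_0$ and $I_+$ are nonempty,
$\gamma^+,\gamma^-\notin\Z$, $\gamma^+>m-1$ and $\gamma^->p-1$.
\end{itemize}
The next lemma restates necessary conditions from the known classifications
\cite{EHW,GV}.

\begin{lem}\label{lem:unitary}
The weight $\la^\sharp$ is real and weakly decreasing, and hence regular dominant. The
weight $\la$ is integral or of one of the three kinds.
\end{lem}

\begin{proof}
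Let $I_0\ne\emptyset$ and $m\ge1$. Apply \eqref{eq:chain} to the highest weight vector,
with $a=\max I_0$ and $I_+=\{b_1<\dots<b_m\}$. We get $\|v_j\|^2=x_j\|v_{j-1}\|^2$ with
$x_j=\gamma^++\beta_j-j+1$, and $\beta_m=0$. The operator $Z_{ab_m}$ is positive
semidefinite and acts on $v_{j-1}$ by $\gamma^+-j+1$. So $v_{j-1}\ne0$ implies
$\gamma^+\ge j-1$, and then $v_j\ne0$ if $\beta_j>0$. By induction,
$\gamma^+\ge\beta_1'$. If $\gamma^+\notin\Z$, no $x_j$ vanishes, and so
$x_m=\gamma^+-m+1>0$. For $p\ge1$, the mirror image gives $\gamma^-\ge\alpha_1'$, and
$\gamma^->p-1$ if $\gamma^-\notin\Z$. Both assertions follow from \eqref{eq:weights}.

Let $I_0=\emptyset$. There is nothing to prove unless $p,m\ge1$. Put $d=d^+-d^-$, so that
$\gamma^+=d-\alpha_1'$ and $\gamma^-=d-\beta_1'$. The classification for
$\mathfrak{su}(p,m)$ \cite{EHW} says that $L(\la)$ is unitarizable exactly when
$d\ge\min(m+\alpha_1',\,p+\beta_1')-1$, or $d$ is an integer with
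$d\ge\alpha_1'+\beta_1'$. Since $\alpha'_1<p$ and $\beta'_1<m$, this gives both assertions.
\end{proof}

For $p,m\ge1$, the monotonicity of $\la^\sharp$ gives
\begin{equation}\label{eq:level}
0\le\gamma^\pm\le d^+-d^-,\qquad\text{and}\qquad
\gamma^++\gamma^-\le d^+-d^-\quad\text{if }I_0\ne\emptyset .
\end{equation}

\subsection{Admissibility of singular weights}
From now on, the $L_i=L_I(\Lambda_i)$ are unitarizable, with labels normalized as above,
and $d^\pm=\sum_id_i^\pm$. Identify $J$ with $\{1,\dots,N\}$. The weights $\mu_J$ of
Proposition \ref{prop:SD} can have inversions, already for $\gl(1|1)$. We show that these
are always screened.

\begin{prop}\label{prop:adm}
There is an $r$, depending only on the $L_i$ and $R$, such that $\mu_J$ is $r$-admissible
for every weight $\mu$ of $L_I^\sing$ for which $R$ is sufficiently large.
\end{prop}

\begin{proof}
The module $L_J$ is locally finite over the general linear algebra of each block, and
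$\mu_J$ is a weight of $L_J^\sing$. Hence $e_a>e_b$ if $a<b$ lie in one block and
$\chi_a=\chi_b$. So no inversion lies inside a block. Each of $J_-$, $I_0$ and $J_+$ is
contained in a block. If all the highest weights are integral, there is only one block,
and we are done. Assume from now on that they are not all integral.

Fix $c$ with $I_+^c\ne\emptyset$. Write $\beta=\beta^c$ and $h=\beta_1'\le m$, with the
convention $\beta_0=0$. For $a\in J^c$, put $\bar e_a=e_a(\mu_J)-|J_+^c|+d^+$. The $j$th
element of $J_+^c$ has $\bar e=\beta_j'-j$.

\smallskip
\emph{Step 1. An inversion $(a,b)$ with $b\in J_+^c$ is right screened if}
\begin{equation}\label{eq:star}
\bar e_a>h-1-\beta_h .
\end{equation}
Indeed, $\bar e_a$ is an integer less than $\bar e_b\le h-1$, so $\bar e_a=h-j$ with
$j\ge2$. By \eqref{eq:star}, $j\le\beta_h$, and so $\beta'_j=h$. Thus the $j$th element of
$J_+^c$ has the same exponent as $a$. It comes after $b$, because $\bar e$ decreases on
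$J_+^c$.

\smallskip
\emph{Step 2. Let $(K,O)$ be $(I,\,I_0)$ or
$(J_-\sqcup I_0\sqcup I_+,\ J_-\sqcup I_0)$. If the eigenvalues of $Z_{ab}$ on $L_K$ are
positive for all $a\in O$ and $b\in I_+$, then \eqref{eq:star} holds for $a=\max O^c$.}

Apply \eqref{eq:chain} to a nonzero vector of $(L_K)^\sing_{\mu_K}$, with the $b_j$ running
over $I_+^c$. By induction, all $v_j$ are nonzero and all $x_j=\bar e_a+\beta_j-j+1$ are
positive. Now take $j=\max(h,1)$.

\smallskip
\emph{Step 3.} There are three cases.

(a) Suppose that every highest weight is integral or of kind $(+)$. Then
$O=J_-\sqcup I_0$ lies in a block. Let $K=O\sqcup I_+$, $a\in O$ and $b\in I_+$. Twist
$L_K(\Lambda_i)$ by $-d_i^+\Str$, which does not affect $Z_{ab}$. The highest weight then
has entries at least $\gamma_i^+$ on $O$ and is a partition on $I_+$.

If the $i$th weight is integral, Lemma \ref{lem:unitary} shows that this is the highest
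weight of a polynomial module, so $Z_{ab}\ge0$ on $L_K(\Lambda_i)$. If it is of kind $(+)$,
we use that the module is spanned by products of distinct odd elements $E_{b'a'}$, with
$a'\in O$ and $b'\in I_+$, applied to the $\g_O\oplus\g_{I_+}$-module generated by the
highest weight vector. On the latter, $Z_{ab}\ge\gamma_i^+$. Only the $m-1$ elements
$E_{b'a}$ with $b'\ne b$ lower $Z_{ab}$, each by one. So $Z_{ab}\ge\gamma_i^+-m+1>0$ on
$L_K(\Lambda_i)$.

Hence $Z_{ab}>0$ on $L_K$. By Step 2, and since $\bar e$ decreases on $O^c$, inequality
\eqref{eq:star} holds for all $a\in O^c$. By Step 1, every inversion is right screened.
Take $r=0$.

(b) Suppose that every highest weight is integral or of kind $(-)$. By the mirror image of
(a), every inversion is left screened. Take $r=N$.

(c) Otherwise, one factor is of kind $(\pm)$, or two different factors are of kinds $(+)$
and $(-)$. Then $p,m\ge1$, and \eqref{eq:level} gives $d^+-d^->p+m-2$. The partition
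$\alpha^c$ has at most $p$ rows. So for $a\in J_-^c$,
\[
\bar e_a\ge d^+-d^--p>m-2\ge h-1-\beta_h .
\]
For $a\in I_0$ and $b\in I_+$, the operator $Z_{ab}$ is positive semidefinite on every
$L_i$. On a factor of kind $(+)$ or $(\pm)$, its eigenvalues lie in $\gamma_i^++\Z$ and so
are nonzero. By Step 2, \eqref{eq:star} also holds for all $a\in I_0^c$. Thus every
inversion $(a,b)$ with $b\in J_+$ is right screened. The remaining inversions have
$a\in J_-$ and $b\in I_0$. They are left screened, by the mirror image of the argument just
given for $I_0$ and $J_+$. Take $r=|J_-\sqcup I_0|$.
\end{proof}

\subsection{Cyclicity and diagonalization}

\begin{thm}\label{thm:super}
Let $L$ be an $\ell$-fold tensor product of unitarizable highest weight
$\gl(p+m|q+n)$-modules, let $\chi\in\C^I$, and let $W$ be a finite sum of weight spaces of
$L^\sing$. Then assertions {\rm(i)--(iii)} of Theorem {\rm\ref{main-1}} hold.
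\end{thm}

\begin{proof}
Choose $R$ large enough for all the weights $\mu$ of $W$. Proposition \ref{prop:SD} and
\eqref{eq:odd} identify $W$ with $W_J=\bigoplus_\mu(L_J)^\sing_{\mu_J}$, and the image of
$\cB^\chi$ with that of $\cB_N^{-\chi}$. The contravariant form is definite on each
$L_\mu^\sing$, and hence on each $(L_J)_{\mu_J}^\sing$. In particular,
$(L_J)_{\mu_J}^\sing\cong(L_J)_{\mu_J}^\co$ as $\cB_N^{-\chi}$-modules.

The factors of $L_J$ have regular dominant highest weights by Lemma \ref{lem:unitary}. The
weights $\mu_J$ are distinct, and they are $r$-admissible for a common $r$ by
Proposition \ref{prop:adm}. By Theorem \ref{thm:even}, the summands of $W_J$ are cyclic and
have no common eigenvalues. So $W_J$ has a cyclic vector $v$.

By Proposition \ref{prop:known}(i), the algebra acts on $W_J$ by operators that are
symmetric for the contravariant form. Hence $(b_1,b_2)\mapsto(b_1v,b_2v)$ is a
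nondegenerate invariant form on its image, which is therefore a Frobenius algebra. As $W_J$
is cyclic and isomorphic to its dual, its joint eigenspaces are one-dimensional. Any two
vectors of $L^\sing$ lie in some such $W$, so (i) follows.

If $z$ and $\chi$ are real, the coefficients of $\cD$ act on each $(L_J)_{\mu_J}^\sing$ by
commuting real operators that are symmetric for a definite form. They are simultaneously
diagonalizable, and the spectrum is simple by (i). This proves (ii).

Finally, $W$ depends on $\chi$ only through $\g^\chi$, and the generators of $\cB^\chi$ act
on it by matrices polynomial in $(z,\chi)$. The algebra is diagonalizable with simple
spectrum exactly when some polynomial in the generators has $\dim W$ distinct eigenvalues.
This is a Zariski open condition, so (iii) follows from (ii).
\end{proof}

\begin{rem}
The isomorphism of Proposition \ref{prop:SD} does not depend on $z$. It matches the
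eigenbases of $\cB^\chi$ on $L_\mu^\sing$ with those of $\cB_N^{-\chi}$ on
$(L_J)_{\mu_J}^\sing$. This extends the correspondence of eigenbases in
\cite[Theorem 1.1]{CCL1} to all twists and all unitarizable highest weights. The module
$L_J$ is finite-dimensional exactly when all the highest weights are integral in the above
sense.
\end{rem}

\end{document}
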